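\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\EFT}{\text{EFT}}
\newcommand{\UV}{\text{UV}}
\newcommand{\hard}{\text{hard}}
\newcommand{\soft}{\text{soft}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bG}{\bar\Gamma}
\DeclareMathOperator*{\stat}{stat}

\title{Functional Matching of Gauge Theories at Any Loop Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bispinor Universal One-Loop Effective Action (BSUOLEA) matches a renormalisable theory to an effective field theory (EFT) at one loop and up to dimension six. It rests on the identification of the EFT action with the hard part of the background field effective action. For gauge theories this identification has been proved only at one loop. Even there, it is open for heavy vector bosons in the ordinary background field gauge, and for general theories in which massive vector bosons stay in the EFT. We prove a matching formula that covers these cases, at every loop order and every order in the inverse heavy masses, without assuming renormalisability. The hard background field functional, taken at vanishing heavy Goldstone fields and at the stationary point of the other heavy fields, is a local gauge-invariant action. Quantised with ordinary Faddeev--Popov ghosts, it reproduces the low-energy expansion of all correlation functions of gauge-invariant local operators. No ghost or gauge-variant operator has to be matched, and a change of background gauge amounts to a local covariant field redefinition. The proof requires that dimensional regularisation preserves the gauge symmetry.
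\end{abstract}

\section{Introduction}

If new particles are much heavier than the energies at which they are probed, their effects are best described by an effective field theory (EFT). Its action has to be derived from that of the ultraviolet (UV) theory. Functional methods do this without an ansatz for the effective Lagrangian. At one loop they give
\begin{align}
 S^{1\ell}_\EFT=\frac{i}{2}\log\operatorname{Sdet}\mathcal Q_\UV\Big|_\hard ,
 \label{eq:oneloop}
\end{align}
where $\mathcal Q_\UV$ is the fluctuation operator at the classical value of the heavy fields, see Refs.~\cite{FPR,Zhang}. The right-hand side can be computed independently of the model, which is the idea of the Universal One-Loop Effective Action of Refs.~\cite{HLM,DEQY,EQYZ}. The BSUOLEA of Refs.~\cite{KSV,Summ} does so up to dimension six for renormalisable theories of scalars, fermions and vectors. In Ref.~\cite{Summ}, Eq.~\eqref{eq:oneloop} is derived for fields of mixed statistics, and is left as an assumption when light massive vector bosons are present.

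The evaluation of such expressions has since advanced considerably. One-loop traces can be computed for non-renormalisable theories and at higher dimensions \cite{CLZ,Matchete,dim8}, and covariant methods exist for multi-loop graphs \cite{GS,FPT,Guide}. The matching formula itself was extended to two loops in Ref.~\cite{FPT} and to all loops in Ref.~\cite{Guide}.

Gauge fixing remains an obstacle. In practice one computes hard graphs with external background fields only, since these give a gauge-invariant result. The UV theory, however, also has hard subgraphs whose external lines are ghosts and quantum gauge fields. From two loops on, these are inserted into soft loops, and they do not equal the vertices of the background field functional. With a broken symmetry there is a further problem already at one loop, because the two theories have different gauge groups and different gauge-fixing terms.

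The best available result is that of Ref.~\cite{Thomsen}. There Eq.~\eqref{eq:oneloop} is proved for unbroken gauge groups, and for heavy vector bosons in a partially fixed gauge of the type introduced in Ref.~\cite{Weinberg}. The ordinary background field gauge and the case of massive vectors in the EFT are listed as open questions. More recently, Section~2.1 of Ref.~\cite{Matchotter} notes that a proof for gauge theories beyond one loop is still missing.

Here we give such a proof, and it also covers the two open one-loop cases. The result is Eq.~\eqref{eq:main}, whose one-loop term is Eq.~\eqref{eq:oneloop}. Table~\ref{tab:status} compares it with earlier work. We establish the formula and do not tabulate its expansion in operators.

\begin{table}[h]
\centering
\begin{tabular}{|l|cc|}
\hline
 & One loop & All loops\\
\hline
No gauge fixing & \cite{FPR,Zhang,Summ} & \cite{Guide}\\
Unbroken gauge group & \cite{Thomsen} & here\\
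Heavy vectors, in some gauge & \cite{Thomsen} & here\\
Heavy vectors, ordinary background field gauge & here & here\\
Massive vectors in the EFT & here & here\\
\hline
\end{tabular}
\caption{General proofs of the hard-region matching formula. The assumptions behind the new entries are listed in Section~\ref{sec:setup}. Calculations in particular models are discussed in Section~\ref{sec:comparison}.}
\label{tab:status}
\end{table}

Section~\ref{sec:nogauge} treats theories without gauge symmetry and states the two published theorems that we use. Section~\ref{sec:gauge} contains the formula and its proof. Applications follow in Section~\ref{sec:applications} and conclusions in Section~\ref{sec:conclusions}. Two technical steps are carried out in the appendices.

\section{Functional matching without gauge symmetry}
\label{sec:nogauge}

The results of this section are known. We recall them to fix the notation and to isolate the properties needed later.

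We use dimensional regularisation at generic $d$. All functionals are formal power series in the fields, in $\hbar$ and in external sources $J$. A dimensionless parameter $\lambda$ counts the low scale. External momenta and light masses are of order $\lambda$, while heavy masses are non-zero at $\lambda=0$. A functional is \emph{local} if each of its orders is the integral of a polynomial in the fields, the sources and their derivatives, where a derivative counts as one power of $\lambda$. The symbol $\simeq$ means that the right-hand side is the asymptotic expansion of the left-hand side for $\lambda\to0$, at each order in $\hbar$ and $J$ and at generic Euclidean momenta.

\subsection{Hard and soft Feynman rules}

The \emph{hard part} of a one-particle irreducible (1PI) graph is obtained by Taylor expanding its integrand in $\lambda$ and in the external momenta, and then integrating. We write $\Gamma|_\hard$ for the action plus the hard parts of all 1PI loop graphs. This functional is local. By $\int_\soft$ we denote a perturbative path integral in which every momentum is written as $\lambda k$, and all propagators and vertices are expanded in $\lambda$ before integration.

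The first theorem we use is the large mass expansion \cite{Smirnov}. For the Feynman integral of a graph $\cG$ it reads
\begin{align}
 F_\cG\simeq\sum_{\cH}F_{\cG/\cH}\circ\mathcal T_\cH F_\cH .
 \label{eq:LME}
\end{align}
The sum runs over the subgraphs that contain all heavy lines and whose connected components cannot be disconnected by cutting a light line. The operator $\mathcal T_\cH$ expands in the light masses and in the momenta entering $\cH$. The result is inserted into the reduced graph $\cG/\cH$.

Each $\cH$ consists, in a unique way, of disjoint 1PI pieces joined by heavy lines. The sum therefore runs over those collections of disjoint 1PI subgraphs for which, once the subgraphs are shrunk to points, the remaining heavy lines form no loop. This restriction can be dropped, because a loop of expanded heavy lines is the integral of a polynomial and vanishes. The unrestricted sum is the Feynman expansion of a theory whose vertices are hard 1PI graphs. Hence, for fields $X$,
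\begin{align}
 \int\cD X\,e^{iS/\hbar}\simeq\int_\soft\cD X\,e^{i\Gamma|_\hard/\hbar}.
 \label{eq:regions}
\end{align}

Suppose that the kinetic matrix of a subset of the fields tends to an invertible constant as $\lambda\to0$. If these fields are integrated first, their propagators are polynomial at each order and their loops vanish. The soft integral over them is then the value of the integrand at the stationary point, which is unique as a formal series. Applied to the heavy fields $\Phi$, this gives the formula of Refs.~\cite{FPT,Guide},
\begin{align}
 S_\EFT[\phi]=\stat_\Phi\,\Gamma[\phi,\Phi]\big|_\hard ,
 \label{eq:nogauge}
\end{align}
where $\stat$ denotes the stationary value.

\subsection{Identities obeyed by these rules}
\label{sec:identities}

The second theorem is the action principle of dimensional regularisation \cite{BM}. It states that the identities obtained by differentiating a path integral with respect to a parameter, or by a local change of variables with the Jacobian set to one, hold exactly for the regularised graphs.

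Let $\partial_I$ be the left derivative with respect to $X^I$, where the index includes the spacetime point. For a local action $\cA$, a local variation $N^I$, a local functional $K$ and a local odd derivation $Q=Q^I\partial_I$, the action principle gives
\begin{align}
 \langle N^I\partial_I\cA\rangle=0,\qquad\qquad \langle QK\rangle=0\quad\text{if}\quad Q\cA=0 .
 \label{eq:SD}
\end{align}
It also gives the Ward and Slavnov--Taylor identities of 1PI functionals.

Such identities hold for the hard parts separately. To see this, treat all $\lambda$-dependent terms of the action as vertices and scale the external momenta by $\kappa$. By Eq.~\eqref{eq:LME}, a 1PI function has an expansion in the powers $\kappa^{jd+n}$, where $n$ is an integer and $j\geq0$ is the number of loops of $\cG/\cH$. Since $\cG$ is 1PI, $j=0$ only for $\cH=\cG$, which is the hard part. For generic $d$ the exponents are all distinct, and $j$ is additive under multiplication. The $j=0$ part of any polynomial identity among 1PI functions is thus the same identity for their hard parts.

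\section{The all-loop effective action of a gauge theory}
\label{sec:gauge}

Equation~\eqref{eq:nogauge} can be applied to a gauge-fixed action. Its output then contains ghosts and is not gauge invariant. We now show that a much smaller, gauge-invariant set of vertices is sufficient.

\subsection{Gauge bosons and background gauges}
\label{sec:setup}

Let $\eta^i$ denote all gauge and matter fields, measured from the vacuum. The sources $J$ are coupled to arbitrary gauge-invariant local operators and are included in the action $S$. Couplings of higher-dimensional operators may be counted among the $J$, and $S$ may contain counterterms of order $\hbar$ and higher. We make three assumptions.

\begin{enumerate}
\item[(A1)] \emph{Symmetry.} The vertices of $S$ are polynomial in momenta and analytic in $\lambda$. The $d$-dimensional action is invariant under local transformations $\delta_\epsilon\eta^i=\epsilon^aR^i_a(\eta)$ of a compact group $G$ with Lie algebra $\fg$. The generators obey $[R_a,R_b]=f_{ab}{}^cR_c$ with field-independent $f$.

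\item[(A2)] \emph{Spectrum.} At $\hbar=J=0$ the point $\eta=0$ is stationary. In a basis analytic in $\lambda$, the quadratic Lagrangian is that of free scalars, spin-$1/2$ fermions and heavy Proca fields, plus
\begin{align}
 -\tfrac14(\partial_\mu A^a_\nu-\partial_\nu A^a_\mu)^2+\tfrac12(m_aA^a_\mu-\partial_\mu\pi^a)^2
\end{align}
for each generator. The Goldstone field $\pi^a$ is absent if $m_a\equiv0$. The only non-zero variations at $\eta=0$ are $\delta A^a_\mu=\partial_\mu\epsilon^a$ and $\delta\pi^a=m_a\epsilon^a$. Each mass is heavy, exactly of order $\lambda$, or zero. No scalar is exactly massless, so that tadpole graphs exist.

\item[(A3)] \emph{Light gauge group.} We have $\fg=\fh\oplus\fm$ with $[\fh,\fh]\subset\fh$ and $[\fh,\fm]\subset\fm$. At $\lambda=0$, the algebra $\fh$ is spanned by the generators whose gauge bosons are not heavy. Its action on $\eta$ is affine. There is an invertible change of variables $\eta\to(\phi,\Phi,\chi)$, free of derivatives, analytic in $\lambda$ and fixing the origin. Its linear part at $\lambda=0$ is the split into light fields $\phi$, heavy physical fields $\Phi$, and Goldstone fields $\chi$ of the heavy gauge bosons. For $\epsilon\in\fh$,
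\begin{align}
 \delta_\epsilon\phi\ \text{ depends only on }\phi,\qquad\qquad \delta_\epsilon\chi=0\ \text{ at }\chi=0 .
 \label{eq:adapted}
\end{align}
\end{enumerate}

The group $H$ generated by $\fh$ is the gauge group of the EFT. It need not leave the vacuum invariant, and it may act non-linearly on $\phi$. In Section~\ref{sec:applications} we verify (A3) for the usual breaking patterns.

We introduce ghosts $c$, antighosts $\bar c$ and auxiliary fields $b$. The BRST operator acts from the left as
\begin{align}
 s\eta=c^aR_a(\eta),\qquad sc=-\tfrac12[c,c],\qquad s\bar c=b,\qquad sb=0,
\end{align}
where $[c,c']^a=f_{de}{}^ac^dc'^e$. Under $H$ the ghost transforms as $\delta_\epsilon c=-[\epsilon,c]$. The fields $\bar c$ and $b$ transform with the coadjoint matrix $\tau(\epsilon)=\epsilon^a\tau_a$. For a Grassmann odd $\gamma\in\fh$ the representation property reads
\begin{align}
 \tau(\gamma)^2=\tau\big(-\tfrac12[\gamma,\gamma]\big).
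 \label{eq:rep}
\end{align}

The $R_\xi$ gauges are obtained by adding $s\Psi_\xi$ to the action, with
\begin{align}
 \Psi_\xi=\sum_a\int d^dx\;\bar c_a\big(\partial\cdot A^a+\xi_am_a\pi^a+\tfrac12\xi_ab_a\big).
 \label{eq:Rxi}
\end{align}
We write $\Psi_F$ for the Feynman gauge $\xi_a=1$. The generating functional $W_\UV[J]$ of connected gauge-invariant correlation functions does not depend on the gauge, and we define it with $\Psi_F$. The EFT is quantised in its own Feynman gauge $\Psi_\EFT$. This is the part of $\Psi_F$ that belongs to the light generators, with $A^a$ and $\pi^a$ read as components of $\phi$.

By a \emph{background gauge} we mean a Lorentz invariant local functional $\Psi[\hat\eta;\eta,c,\bar c,b]$ of ghost number $-1$ with two properties:
\begin{enumerate}
\item[(B1)] It is invariant under simultaneous local $H$ transformations of all its arguments, where the background $\hat\eta$ transforms like $\eta$.
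\item[(B2)] At $\hat\eta=0$ and $\lambda=0$, its quadratic part is $\Psi_\xi$ for some $\xi_a>0$.
\end{enumerate}
The ordinary background field gauge \cite{Abbott} is invariant under all of $G$ and belongs to this class. So does the gauge of Ref.~\cite{Summ}, which is invariant only under $H$. The gauge condition need not be linear.

\subsection{The matching formula}
\label{sec:formula}

Fix a background gauge and write $\eta=\hat\eta+\delta\eta$. We define
\begin{align}
 \bG[\hat\eta]=S[\hat\eta]+\big(\text{1PI vacuum graphs of } S+s\Psi\big)_\hard ,
 \label{eq:Gbar}
\end{align}
where $s$ does not act on $\hat\eta$, and $\delta\eta$, $c$, $\bar c$ and $b$ occur only on internal lines. The matching formula is
\begin{align}
 \boxed{\;S_\EFT[\phi]=\stat_\Phi\,\bG[\phi,\Phi,\chi=0]\;}
 \label{eq:main}
\end{align}
The stationary point $\Phi_*[\phi]$ exists and is unique as a formal series, because the heavy mass matrix is invertible.

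\paragraph{Theorem.} \emph{Assume} (A1)--(A3). \emph{For every background gauge, and to all orders in $\hbar$, $J$ and $\lambda$, the following statements hold.}
\begin{enumerate}
\item[(i)] \emph{$S_\EFT$ is local and invariant under the classical $H$ transformations of $\phi$.}
\item[(ii)] \emph{With ghosts and auxiliary fields for $\fh$ only,}
\begin{align}
 e^{iW_\UV[J]/\hbar}\simeq\int_\soft\cD\phi\,\cD c_\fh\,\cD\bar c\,\cD b\;\exp\Big\{\frac i\hbar\big(S_\EFT+s\Psi_\EFT\big)\Big\}.
 \label{eq:theorem}
\end{align}
\item[(iii)] \emph{The actions obtained from two background gauges differ by a local, $H$-covariant field redefinition $\phi\to\phi+O(\hbar)$.}
\end{enumerate}
The right-hand side of Eq.~\eqref{eq:theorem} is the usual perturbation theory of the EFT, with power corrections treated as insertions. The $J$-dependence of $S_\EFT$ gives the matching of composite operators and their contact terms.

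Before giving the proof we display the first orders. For brevity we omit counterterms and the signs for Grassmann odd fields. Let $\mathcal V_{I\cdots K}$ be the derivatives of $S+s\Psi$ with respect to the fluctuations, evaluated on the background, and let $\Delta^{IJ}$ be the inverse of $\mathcal V_{IJ}$. Then
\begin{align}
 \bG^{1\ell}&=\tfrac i2\log\operatorname{Sdet}\mathcal V_{IJ}\big|_\hard,\\
 \bG^{2\ell}&=\Big(\tfrac1{12}\mathcal V_{IJK}\mathcal V_{LMN}\Delta^{IL}\Delta^{JM}\Delta^{KN}-\tfrac18\mathcal V_{IJKL}\Delta^{IJ}\Delta^{KL}\Big)_\hard .
\end{align}
With all terms evaluated at $\chi=0$ and at the classical solution for $\Phi$, Eq.~\eqref{eq:main} gives
\begin{align}
 S^{1\ell}_\EFT=\bG^{1\ell},\qquad
 S^{2\ell}_\EFT=\bG^{2\ell}-\frac12\,\frac{\delta\bG^{1\ell}}{\delta\Phi}\Big(\frac{\delta^2S}{\delta\Phi\,\delta\Phi}\Big)^{-1}\frac{\delta\bG^{1\ell}}{\delta\Phi}.
 \label{eq:twoloop}
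\end{align}
The first equation is Eq.~\eqref{eq:oneloop}. In the second, the derivative of $\bG^{1\ell}$ also acts on the background inside $\Psi$. The line joining the two loops is a unitary gauge propagator, whatever gauge is used within them. At every order the model enters only through derivatives of $S+s\Psi$, and the coefficients are vacuum integrals that depend on the heavy masses and on $\xi_a$.

\subsection{Proof of the matching formula}
\label{sec:proof}

Statement (i) is immediate. The functional $\bG$ is local, and so is the iterative solution $\Phi_*$. By (A3), $H$ acts linearly on the fluctuations. Property (B1) and Section~\ref{sec:identities} then imply that $\bG$ is $H$-invariant. At $\chi=0$ and $\Phi=\Phi_*$ the variations of $\chi$ and $\Phi$ do not contribute, so $S_\EFT$ is invariant as well.

For statement (ii) we construct a family of local actions with the same soft integral. At one end the family reproduces the UV theory. At the other end it reduces to $\bG$ and the classical BRST transformations.

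\subsubsection*{Step 1: An interpolating functional}

Collect the fields and ghosts in $x^I=(\eta,c)$, and introduce sources $x^*_I$ for their BRST variations. These sources have ghost numbers $-1$ and $-2$. Introduce also backgrounds $\hat x=(\hat\eta,\hat c)$ and a parameter $t\in[0,1]$. We extend $s$ by
\begin{align}
 s\hat x=\Omega,\qquad st=\theta,\qquad s\Omega=s\theta=sx^*=0,
\end{align}
where $\theta$ is a Grassmann odd constant. Let $\gamma$ be the $\fh$-component of $\hat c$, and define
\begin{align}
 \Psi_B=\Psi[\hat\eta;\eta,c',\bar c,b'],\qquad c'=c-\gamma,\qquad b'=b-\tau(\gamma)\bar c .
 \label{eq:PsiB}
\end{align}
Consider the action
\begin{align}
 \cI=S+(sx^I)\,x^*_I+s\big[(1-t)\Psi_F+t\Psi_B\big],
 \label{eq:I}
\end{align}
whose quantum fields are $x$, $\bar c$ and $b$. At $\lambda=0$ its propagators are those of the $R_\xi$ gauge with parameters $1-t+t\xi_a>0$. Its hard graphs therefore exist and are smooth in $t$.

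Let $\Gamma[x,x^*;\hat x,\Omega]$ be the hard 1PI functional of $\cI$ at vanishing external $\bar c$ and $b$. It also depends on $t$ and $\theta$. The last term of Eq.~\eqref{eq:I} vanishes at $\bar c=b=0$, so
\begin{align}
 \Gamma=S+(sx^I)\,x^*_I+O(\hbar).
 \label{eq:tree}
\end{align}
Since $s\cI=0$, the Slavnov--Taylor identity holds, and by Section~\ref{sec:identities} it holds for the hard part. Its term $b\,\delta\Gamma/\delta\bar c$ vanishes at $b=0$, which leaves
\begin{align}
 \frac{\delta_r\Gamma}{\delta x^*_I}\frac{\delta_l\Gamma}{\delta x^I}+\Omega^I\frac{\delta_l\Gamma}{\delta\hat x^I}+\theta\,\partial_t\Gamma=0 .
 \label{eq:ST}
\end{align}
Here $\delta_r$ and $\delta_l$ are right and left derivatives.

\subsubsection*{Step 2: Setting the background equal to the field}

Simply putting $\hat x=x$ and $\Omega=0$ would not preserve Eq.~\eqref{eq:ST}. Instead we introduce multipliers $y^*$ and define
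\begin{align}
 \Sigma_t[x,x^*]+\theta K_t[x,x^*]=\stat_{\Omega,\,y^*}\Big\{\Gamma[x,x^*-y^*;x,\Omega]+\Omega^Iy^*_I\Big\}.
 \label{eq:Sigma}
\end{align}
The stationarity conditions are
\begin{align}
 \Omega^I=\frac{\delta_r\Gamma}{\delta x^*_I},\qquad\qquad y^*_I=-\frac{\delta_l\Gamma}{\delta\Omega^I}.
 \label{eq:statcond}
\end{align}
By Eq.~\eqref{eq:tree} their right-hand sides are $sx^I+O(\hbar)$ and $O(\hbar)$. Iteration in $\hbar$ gives a unique solution, which is local. Hence $\Sigma_t$ and $K_t$ are local, with $\Sigma_t=S+(sx^I)x^*_I+O(\hbar)$ and $K_t=O(\hbar)$.

When a stationary value is differentiated, only the explicit dependence contributes. The $x^*$-derivative of Eq.~\eqref{eq:Sigma} is therefore $\delta_r\Gamma/\delta x^*=\Omega$. Its $x$-derivative is $\delta_l\Gamma/\delta x+\delta_l\Gamma/\delta\hat x$, and its $t$-derivative is $\partial_t\Gamma$. Equation~\eqref{eq:ST} becomes
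\begin{align}
 \frac{\delta_r(\Sigma_t+\theta K_t)}{\delta x^*_I}\,\partial_I(\Sigma_t+\theta K_t)+\theta\,\partial_t\Sigma_t=0 .
\end{align}
With $Q^I=\delta_r\Sigma_t/\delta x^*_I$ and $N^I=\delta_rK_t/\delta x^*_I$, its two components are
\begin{align}
 Q^I\partial_I\Sigma_t&=0,\label{eq:master}\\
 \partial_t\Sigma_t&=Q^I\partial_IK_t-N^I\partial_I\Sigma_t .\label{eq:flow}
\end{align}
The first is the master equation of Ref.~\cite{BV}. The second says that $\Sigma_t$ changes by a local canonical transformation.

For a gauge-fixing functional $\Psi'[x,\bar c,b]$ we define
\begin{align}
 Z[\Sigma_t;\Psi']=\int_\soft\cD x\,\cD\bar c\,\cD b\;e^{i\cA/\hbar},\qquad
 \cA=\Sigma_t\Big[x,\frac{\delta_l\Psi'}{\delta x}\Big]+b\,\frac{\delta_l\Psi'}{\delta\bar c}.
 \label{eq:Z}
\end{align}
Equations~\eqref{eq:master} and \eqref{eq:flow} imply that $Z$ is independent of $t$. It is also constant along any path of functionals $\Psi'$ on which the soft propagators exist and vary smoothly. Both facts are derived in Appendix~\ref{app:BV}.

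\subsubsection*{Step 3: The end point $t=0$}

At $t=\theta=0$ the action $\cI$ does not contain $\hat x$ or $\Omega$. Then $y^*=0$, and $\Sigma_0$ is the hard 1PI functional of the UV theory in Feynman gauge at $\bar c=b=0$. To restore these two fields, write
\begin{align}
 \cI=S+(sx^I)\Big(x^*_I+\frac{\delta_l\Psi_F}{\delta x^I}\Big)+b\,\frac{\delta_l\Psi_F}{\delta\bar c}.
\end{align}
The last term is quadratic in the fields, and $\delta_l\Psi_F/\delta x$ is linear in $\bar c$ and contains no other field. Thus no 1PI loop graph has an external $b$, and an external $\bar c$ only shifts $x^*$. The complete hard 1PI functional at $x^*=0$ is therefore the action $\cA$ built from $\Sigma_0$ and $\Psi_F$. Using Eq.~\eqref{eq:regions} and the independence of $t$, we obtain
\begin{align}
 e^{iW_\UV/\hbar}\simeq Z[\Sigma_0;\Psi_F]=Z[\Sigma_1;\Psi_F].
 \label{eq:chain}
\end{align}

\subsubsection*{Step 4: The end point $t=1$}

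Write $c=c_\fh+c_\fm$. We claim that
\begin{align}
 \Sigma_1[x,x^*]=\bG[\eta]+(sx^I)\,x^*_I\qquad\text{at }c_\fm=0 .
 \label{eq:key}
\end{align}

Set $t=1$ and $\theta=0$. Take $\hat c=\gamma\in\fh$, and give $\Omega$ the value of the classical BRST variation of the background,
\begin{align}
 s\hat\eta=\gamma^aR_a(\hat\eta),\qquad s\gamma=-\tfrac12[\gamma,\gamma].
\end{align}
The remaining arguments of $\Psi$ in Eq.~\eqref{eq:PsiB} then vary as
\begin{align}
 s\eta&=c'^aR_a(\eta)+\gamma^aR_a(\eta), &
 sc'&=-\tfrac12[c',c']-[\gamma,c'],\nonumber\\
 s\bar c&=b'+\tau(\gamma)\bar c, &
 sb'&=-\tau(s\gamma)\bar c+\tau(\gamma)b=\tau(\gamma)b' ,
\end{align}
where the last equality uses Eq.~\eqref{eq:rep}. On all five arguments we thus have $s=s'+\delta_\gamma$. Here $s'$ is the ordinary BRST operator of the fields $(\eta,c',\bar c,b')$ at fixed $\hat\eta$, and $\delta_\gamma$ is an $H$ transformation with odd parameter. By (B1), $\delta_\gamma\Psi=0$. Hence
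\begin{align}
 \cI={}&S+s'\Psi+(s'\eta)\,\eta^*+(s'c')\,c^*\nonumber\\
 &+\gamma^aR_a(\eta)\,\eta^*-\big([\gamma,c']+\tfrac12[\gamma,\gamma]\big)c^* .
 \label{eq:split}
\end{align}

Now evaluate the 1PI functional at $x=\hat x$ and $\bar c=b=0$. Its loop part is the sum of the 1PI vacuum graphs of the fluctuations $\delta\eta$, $c'$, $\bar c$ and $b'$. The change from $b$ to $b'$ is linear and does not affect this sum. Because $\fh$ acts affinely, the second line of Eq.~\eqref{eq:split} is at most linear in the fluctuations, so it enters no 1PI loop graph. The first line contains no external field of positive ghost number. Every graph with a vertex $\eta^*$ or $c^*$ therefore vanishes by ghost number conservation. The graphs that remain are those of Eq.~\eqref{eq:Gbar}. Taking hard parts gives
\begin{align}
 \Gamma[x,x^*;x,sx]=\bG[\eta]+(sx^I)\,x^*_I\qquad\text{at }c_\fm=0,\text{ for all }x^* .
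 \label{eq:diagonal}
\end{align}

Differentiating Eq.~\eqref{eq:diagonal} with respect to $x^*$ shows that $\Omega=sx$ solves the first condition in Eq.~\eqref{eq:statcond} for any $y^*$. The second condition then determines $y^*$. By uniqueness this is the stationary point. The multiplier $y^*$ cancels between the two terms of Eq.~\eqref{eq:Sigma}, which proves Eq.~\eqref{eq:key}.

\subsubsection*{Step 5: Eliminating the heavy fields}

We now change the gauge of the soft integral to
\begin{align}
 \Psi_U=\Psi_\EFT+\sum_{a\text{ heavy}}\int d^dx\;m_a\bar c_a\chi^a .
\end{align}
Appendix~\ref{app:prop} shows that the soft propagators exist along the straight path from $\Psi_F$ to $\Psi_U$ and are polynomial in the path parameter. Hence $Z[\Sigma_1;\Psi_F]=Z[\Sigma_1;\Psi_U]$.

Pass to the variables $(\phi,\Phi,\chi)$, and integrate first over $\Phi$, $\chi$, $c_\fm$ and the heavy components of $\bar c$ and $b$. At $\lambda=0$ their kinetic matrix consists of the mass terms of $\Phi$ and of non-degenerate constant pairings of $b$ with $\chi$ and of $\bar c$ with $c_\fm$. It is invertible, so the integral is given by the stationary value of $\cA$. At $c_\fm=0$, Eq.~\eqref{eq:key} gives
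\begin{align}
 \cA=\bG[\phi,\Phi,\chi]+s\Psi_\EFT+\sum_{a\text{ heavy}}\int d^dx\;m_a\big(b_a\chi^a-\bar c_a\,s\chi^a\big).
\end{align}
By Eq.~\eqref{eq:adapted}, $s\Psi_\EFT$ contains only light variables, and $s\chi$ vanishes at $\chi=0$. The equations for $b_a$, $\bar c_a$ and $\Phi$ are therefore solved by
\begin{align}
 c_\fm=0,\qquad\chi=0,\qquad\Phi=\Phi_*[\phi].
\end{align}
The equations for $\chi$ and $c_\fm$ then determine $b_a$ and $\bar c_a$, whose values drop out of $\cA$. The stationary value is $S_\EFT+s\Psi_\EFT$. Together with Eq.~\eqref{eq:chain}, this proves statement (ii).

\subsection{Dependence on the background gauge}

To prove statement (iii), let Eq.~\eqref{eq:I} interpolate between two functionals of the form \eqref{eq:PsiB}. Every $t$ then defines a background gauge with its own functional $\bG_t$. Steps 1 and 2 are unchanged, and Step 4 applies for every $t$.

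At $x^*=0$, ghost number implies that the $\eta$-component of $Q$ has the form $c^a\tilde R^i_a(\eta)$, with $\tilde R=R+O(\hbar)$. Equations~\eqref{eq:master} and \eqref{eq:flow} reduce to
\begin{align}
 \tilde R_a^i\,\partial_i\bG_t=0,\qquad\qquad\partial_t\bG_t=-N^i\partial_i\bG_t .
 \label{eq:Nielsen}
\end{align}
The second is an identity of the type found in Ref.~\cite{Nielsen}, here with a local $N$.

By the first identity we may add $\epsilon^a\tilde R_a$ to $N$. The map from $\epsilon\in\fm$ to the $\chi$-component of $\epsilon^a\tilde R_a$ is an invertible constant matrix plus terms of higher order, so it has a local inverse. There is thus a unique $\epsilon\in\fm$ for which the new $N$ has no $\chi$-component. Let $n_t[\phi]$ be its $\phi$-component at $\chi=0$ and $\Phi=\Phi_*$. The $\Phi$-component multiplies $\delta\bG_t/\delta\Phi=0$, and so
\begin{align}
 \partial_tS_{\EFT,t}=-n_t\,\frac{\delta_lS_{\EFT,t}}{\delta\phi}.
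\end{align}
The vector field $n_t$ is local and of order $\hbar$. The equation $\partial_t\phi_t=n_t[\phi_t]$ can therefore be solved by iteration, and $S_{\EFT,t}[\phi_t]$ is independent of $t$.

It remains to check covariance. The action $\cI$ is now invariant under local $H$ transformations of all its arguments, with $\Omega$ and $x^*$ transforming linearly. So are $\Gamma$, $\Sigma_t$ and $K_t$. The subspace $\fm$ and the surface $\chi=0$, $\Phi=\Phi_*$ are invariant too. Hence $n_t$ commutes with $H$, and the theorem is proved.

\subsection{Comparison to other results}
\label{sec:comparison}

The closest results are those of Refs.~\cite{Thomsen,Guide}. Reference~\cite{Thomsen}, like Ref.~\cite{Summ}, looks for an off-shell cancellation between soft UV loops and EFT loops. We do not claim such a cancellation. The two sets of loops are related by the canonical transformation \eqref{eq:flow} and by a change of gauge. Both alter correlation functions of elementary fields, but neither alters $W[J]$. Correspondingly, our statement concerns gauge-invariant correlation functions and whatever is extracted from them. We give no separate reduction formula for particles charged under an unbroken group.

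Several tools in the proof come from the theory of renormalisation. BRST partners for backgrounds and gauge parameters appear in Refs.~\cite{KSZ,PS}, and background ghosts in Refs.~\cite{Grassi,Anselmi}. That the background dependence is a canonical transformation is shown in Refs.~\cite{BQ,Anselmi}, see also Ref.~\cite{Barvinsky}. The equality of the background field and conventional $S$-matrices is due to Ref.~\cite{AGS}. These works deal with the complete effective action or with its divergences. Matching needs the hard part, which must itself be quantised again. The locality of Eq.~\eqref{eq:Sigma} makes this possible. Equation~\eqref{eq:key}, which requires covariance under $H$ only, ensures that removing the heavy fields creates no ghost couplings.

All-order decoupling in broken gauge theories was studied in Refs.~\cite{KY,GZ}, without the formula \eqref{eq:main}. One-loop background field calculations exist for heavy electroweak bosons \cite{DS}, and for heavy Higgs bosons with light massive vectors \cite{DGK,DSS}. Reference~\cite{DSS} splits the fields into hard and soft modes, a picture that suggests Eq.~\eqref{eq:main}.

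\section{Applications of the matching formula}
\label{sec:applications}

We begin with an example in which the gauge dependence can be seen explicitly. We then verify (A3) in the two situations where massive vectors remain in the EFT.

\subsection{Integrating out the vector boson from the Abelian Higgs model}

Take a scalar $(\rho+i\chi)/\sqrt2$ of charge $g$, whose potential at $\chi=0$ is $V=\lambda^2(\rho^2-v^2)^2/8$. The vector boson is heavy, $\phi=\rho-v$ is light, and $H$ is trivial. In Euclidean signature we use the gauge condition $\partial\cdot\delta A-\xi g\,w(\rho)\,\delta\chi$, where $\rho$ is the background. The choice $w=\rho$ gives the ordinary background field gauge and $w=v$ gives the gauge of Ref.~\cite{Summ}. One-loop potentials in such gauges have long been known \cite{DJ}, and we use them only as an illustration.

For constant $\rho$ and loop momentum $q$, the determinant of the longitudinal vector and Goldstone fluctuations is $1/\xi$ times
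\begin{multline}
 (q^2+\xi g^2\rho^2)\Big(q^2+\frac{V'}{\rho}+\xi g^2w^2\Big)-\xi g^2(\rho-w)^2q^2\\
 =(q^2+\xi g^2\rho w)^2+\frac{V'}{\rho}\,(q^2+\xi g^2\rho^2).
\end{multline}
The ghost operator is $q^2+\xi g^2\rho w$, and the hard part of the $\delta\rho$ loop is scaleless. Up to a constant,
\begin{align}
 V^{1\ell}_\EFT=\frac12\int\frac{d^dq}{(2\pi)^d}\bigg\{(d-1)\log(q^2+g^2\rho^2)-\sum_{n\geq1}\frac1n\Big[-\frac{V'}{\rho}\,\frac{q^2+\xi g^2\rho^2}{(q^2+\xi g^2\rho w)^2}\Big]^n\bigg\}.
\end{align}
All dependence on $\xi$ and $w$ is a multiple of $V'$, as statement (iii) requires.

The example also shows that the complete Faddeev--Popov operator is needed. The ghost Lagrangian displayed in Section~3.1 of Ref.~\cite{Summ} has no coupling to the scalar background, and would give $\xi g^2v^2$ in place of $\xi g^2v\rho$. This would leave a $\xi$-dependent potential even for $V=0$, which no local field redefinition removes. That coupling has to be included when the BSUOLEA is applied.

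\subsection{Symmetry breaking at two scales}

Let $G$ act linearly on the matter fields, with gauge couplings that are non-zero at $\lambda=0$. Let $v(\lambda)$ be the scalar vacuum. Choose $\fh$ to be the stabiliser of $v_0=v(0)$, and $\fm$ an invariant complement. After a global $G$ rotation, $v(\lambda)-v_0$ is orthogonal to the orbit directions $\fg v_0$.

The quadratic action at $\lambda=0$ is $H$-invariant. Its light, heavy and Goldstone subspaces are therefore invariant too. Let $\phi$, $\Phi$ and $\chi$ be the linear projections of $\eta$ onto them. Each transforms affinely into itself. The transformation of $\chi$ is homogeneous, since $v(\lambda)-v_0$ has no component along $\chi$. Thus (A3) holds, whether or not $v(\lambda)$ breaks $H$.

In the hard Feynman rules the shift $v(\lambda)-v_0=O(\lambda)$ is expanded in the same way as a background field. As a functional of the unshifted fields, $S_\EFT$ is therefore the action that one computes around the $H$-symmetric point $v_0$. Matching in the unbroken phase of the EFT thus gives the correct action for its broken phase, at every loop order. At one loop this justifies the use of the BSUOLEA with light massive vector bosons.

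\subsection{Integrating out a heavy Higgs boson}

Now let $v$ be independent of $\lambda$, and let all gauge couplings under which $v$ is charged be proportional to $\lambda$. All gauge bosons are then light, so $\fh=\fg$ and there is no $\chi$. Some of the scalars are heavy, and the linear action of $G$ mixes them with the Goldstone fields.

Suitable variables are those of Ref.~\cite{CCWZ}. One writes the matter fields as a group element $U(\pi)$ acting on dressed fields. The dressed fields transform by an element of the stabiliser of $v$ that depends only on $\pi$ and on the gauge parameter. The stabiliser preserves the mass matrices at $\lambda=0$, and so does not mix light and heavy fields. Let $\phi$ consist of the gauge fields, the Goldstone fields and the light dressed fields. Then (A3) holds.

The loops in $\bG$ can therefore be computed with the original linear fields in the ordinary background field gauge. Equation~\eqref{eq:main} turns the result into the action of the gauged non-linear sigma model. This answers the question about small gauge couplings and heavy Higgs fields raised in Ref.~\cite{Thomsen}.

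\subsection{A remark on renormalisation and $\gamma_5$}

Equation~\eqref{eq:theorem} relates bare $d$-dimensional quantities. If $S$ contains the counterterms that make $W_\UV$ finite, the poles of $S_\EFT$ serve as the counterterms of the EFT. Redundant operators should be removed by $d$-dimensional field redefinitions before poles are subtracted. Evanescent operators have to be kept as usual.

Assumption (A1) holds for vector-like gauge groups. It can also be met for chiral $G$, if $v$ is independent of $\lambda$ and the fermions are vector-like under the unbroken group. In that case one writes the action in terms of dressed fermion mass eigenstates, and continues their kinetic terms to $d$ dimensions with the covariant derivative of the unbroken group. These fields undergo only vector-like transformations, so the action is invariant with a non-anticommuting $\gamma_5$. A related construction with an auxiliary field appears in Ref.~\cite{OV}. This covers the decoupling of the electroweak bosons, as well as the heavy Higgs limit.

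If the fermions are chiral under the stabiliser of $v_0$, as in matching to the Standard Model EFT, the theorem applies only as far as the chosen $\gamma_5$ prescription respects the gauge identities. We have not treated symmetry-restoring counterterms.

\section{Conclusions and outlook}
\label{sec:conclusions}

We have extended the matching formula behind the BSUOLEA from one loop to any loop order, for renormalisable and non-renormalisable gauge theories and for operators of any dimension. It holds with heavy and with light massive vector bosons, in any background gauge that is covariant under the gauge group of the EFT. Only hard vacuum graphs in a background field are required. Hard subgraphs with external ghosts or quantum gauge fields never have to be computed. The covariant multi-loop methods of Refs.~\cite{GS,Guide} can therefore be applied directly to Eq.~\eqref{eq:main}.

Two extensions remain open. One is a version for regularisations that break a chiral gauge symmetry, where Eq.~\eqref{eq:ST} acquires a breaking term. The other is the thermal matching of Ref.~\cite{Matchotter}, for which Eq.~\eqref{eq:LME} has to be replaced by the corresponding expansion of sum-integrals.

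\appendix

\section{Invariance of the soft integral}
\label{app:BV}

We spell out the standard argument of Ref.~\cite{BV} in our conventions. Let $X^I=(x,\bar c,b)$, and add the term $b\,\bar c^*$ to $\Sigma_t$. Equations~\eqref{eq:master} and \eqref{eq:flow} remain valid with $I$ running over all of $X$. The action $\cA$ of Eq.~\eqref{eq:Z} is then $\Sigma_t$ at $X^*_I=\partial_I\Psi'$. From here on, $Q^I$ and $N^I$ are evaluated at this value of $X^*$.

For variations $U^I$ and $V^I$ with the Grassmann parity of $X^I$, the form
\begin{align}
 B(U,V)=U^IV^J\partial_J\partial_I\Psi'
\end{align}
is symmetric. With an odd constant $\zeta$, the chain rule gives
\begin{align}
 \zeta\,V^I\partial_I\cA=\zeta\,V^I\partial_I\Sigma_t+B(\zeta Q,V).
 \label{eq:chainrule}
\end{align}
Take $V=\zeta'Q$ with a second odd constant $\zeta'$. The first term on the right vanishes by Eq.~\eqref{eq:master}. The second is symmetric in $\zeta$ and $\zeta'$ and proportional to $\zeta\zeta'$, so it vanishes too. Hence $Q\cA=0$.

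A change of $\Psi'$ changes the action by $\delta\cA=Q\,\delta\Psi'$. Its expectation value vanishes by Eq.~\eqref{eq:SD}, so $Z$ is unchanged.

For a change of $t$, let $K'$ be $K_t$ at $X^*_I=\partial_I\Psi'$. Then
\begin{align}
 \zeta\,QK'=\zeta\,Q^I\partial_IK_t+B(N,\zeta Q).
\end{align}
Subtract Eq.~\eqref{eq:chainrule} with $V=N$. The terms with $B$ cancel, and Eq.~\eqref{eq:flow} gives
\begin{align}
 \partial_t\cA=QK'-N^I\partial_I\cA .
\end{align}
Both $K'$ and $N$ are local, so the expectation value again vanishes by Eq.~\eqref{eq:SD}.

\section{Soft propagators between the Feynman and unitary gauges}
\label{app:prop}

Let $\Psi'=(1-u)\Psi_F+u\Psi_U$ with $0\leq u\leq1$. The free part of $\cA$ is the quadratic part of $S+s\Psi'$ at $\hbar=J=0$, which does not depend on $t$. Use the mass basis of (A2) and momenta $\lambda k$. Write the light bosons, ghosts and antighosts as $\lambda^{-1}$ times rescaled fields, and the light fermions as $\lambda^{-1/2}$ times rescaled fields. The heavy fields and all components of $b$ are not rescaled.

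At linear order, $\phi$ and $\chi$ differ from the mass eigenstates by $\lambda$ times other fields. In $\Psi_\EFT$ these differences give terms of order $\lambda$, because the light gauge conditions carry a further factor of $\lambda$. The same is true in the heavy ghost term, because the linearised BRST variation of a light field is of order $\lambda$ times a light ghost. The only remnant is $\chi^a\to\pi^a+\ell^a$, where $\ell^a$ is a constant linear combination of the rescaled light scalars. The quadratic Lagrangian is therefore
\begin{align}
 \mathcal L_{\text{light}}+\mathcal L_{\text{mass}}+\sum_{a\text{ heavy}}\Big[m_ab_a(\pi^a+u\ell^a)+\tfrac12(1-u)\,b_a^2-m_a^2\,\bar c_ac^a\Big]+O(\lambda).
\end{align}
Here $\mathcal L_{\text{light}}$ is the free Feynman gauge Lagrangian of the light fields, with momentum $k$ and masses $\lim_{\lambda\to0}m/\lambda$. The term $\mathcal L_{\text{mass}}$ contains the mass terms of the heavy physical fields.

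The shift $\pi^a\to\pi^a-u\ell^a$ makes the leading part block diagonal. Each $(b_a,\pi^a)$ block has determinant $-m_a^2$, independently of $u$. The leading propagators are thus polynomial in $u$, and their only denominators are those of $\mathcal L_{\text{light}}$.

The $O(\lambda)$ terms are two-point vertices. At a given order in $\hbar$ and $J$, a connected graph contains a bounded number of other vertices. Only finitely many graphs therefore contribute at each order in $\lambda$. They are ordinary dimensionally regularised Feynman integrals, polynomial in $u$, and the action principle applies to them along the whole path. At $u=0$ these rules coincide with the soft rules of Eq.~\eqref{eq:regions}, since the inverse of the kinetic matrix is unique as a series in $\lambda$.

\begin{thebibliography}{99}
\bibitem{FPR} J.~Fuentes-Mart\'in, J.~Portol\'es and P.~Ruiz-Femen\'ia, \emph{Integrating out heavy particles with functional methods: a simplified framework}, arXiv:1607.02142.
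\bibitem{Zhang} Z.~Zhang, \emph{Covariant diagrams for one-loop matching}, arXiv:1610.00710.
\bibitem{HLM} B.~Henning, X.~Lu and H.~Murayama, \emph{How to use the Standard Model effective field theory}, arXiv:1412.1837.
\bibitem{DEQY} A.~Drozd, J.~Ellis, J.~Quevillon and T.~You, \emph{The Universal One-Loop Effective Action}, arXiv:1512.03003.
\bibitem{EQYZ} S.~A.~R.~Ellis, J.~Quevillon, T.~You and Z.~Zhang, \emph{Extending the Universal One-Loop Effective Action: heavy-light coefficients}, arXiv:1706.07765.
\bibitem{KSV} M.~Kr\"amer, B.~Summ and A.~Voigt, \emph{Completing the scalar and fermionic Universal One-Loop Effective Action}, arXiv:1908.04798.
\bibitem{Summ} B.~Summ, \emph{One Formula To Match Them All: The Bispinor Universal One-Loop Effective Action}, PhD thesis, RWTH Aachen, arXiv:2103.02487.
\bibitem{CLZ} T.~Cohen, X.~Lu and Z.~Zhang, \emph{Functional prescription for EFT matching}, arXiv:2011.02484.
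\bibitem{Matchete} J.~Fuentes-Mart\'in, M.~K\"onig, J.~Pag\`es, A.~E.~Thomsen and F.~Wilsch, \emph{A proof of concept for Matchete}, arXiv:2212.04510.
\bibitem{dim8} U.~Banerjee, J.~Chakrabortty, S.~U.~Rahaman and K.~Ramkumar, \emph{One-loop effective action up to dimension eight: integrating out heavy scalar(s)}, arXiv:2306.09103.
\bibitem{GS} G.~von Gersdorff and K.~Santos, \emph{New covariant Feynman rules for effective field theories}, arXiv:2212.07451.
\bibitem{FPT} J.~Fuentes-Mart\'in, A.~Palavri\'c and A.~E.~Thomsen, \emph{Functional matching and renormalization group equations at two-loop order}, arXiv:2311.13630.
\bibitem{Guide} J.~Fuentes-Mart\'in, A.~Moreno-S\'anchez, A.~Palavri\'c and A.~E.~Thomsen, \emph{A guide to functional methods beyond one-loop order}, arXiv:2412.12270.
\bibitem{Thomsen} A.~E.~Thomsen, \emph{A partially fixed background field gauge}, arXiv:2404.11640.
\bibitem{Weinberg} S.~Weinberg, Phys.\ Lett.\ B \textbf{91} (1980) 51.
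\bibitem{Matchotter} J.~Fuentes-Mart\'in, J.~L\'opez Miras and A.~Moreno-S\'anchez, \emph{Matchotter: an automated tool for dimensional reduction at finite temperature}, arXiv:2604.21972.
\bibitem{Smirnov} V.~A.~Smirnov, Commun.\ Math.\ Phys.\ \textbf{134} (1990) 109; \emph{Applied Asymptotic Expansions in Momenta and Masses}, Springer, 2002.
\bibitem{BM} P.~Breitenlohner and D.~Maison, Commun.\ Math.\ Phys.\ \textbf{52} (1977) 11, 39 and 55.
\bibitem{Abbott} L.~F.~Abbott, Nucl.\ Phys.\ B \textbf{185} (1981) 189; A.~Denner, G.~Weiglein and S.~Dittmaier, Nucl.\ Phys.\ B \textbf{440} (1995) 95.
\bibitem{BV} I.~A.~Batalin and G.~A.~Vilkovisky, Phys.\ Lett.\ B \textbf{102} (1981) 27.
\bibitem{Nielsen} N.~K.~Nielsen, Nucl.\ Phys.\ B \textbf{101} (1975) 173.
\bibitem{KSZ} H.~Kluberg-Stern and J.-B.~Zuber, Phys.\ Rev.\ D \textbf{12} (1975) 467 and 482.
\bibitem{PS} O.~Piguet and K.~Sibold, Nucl.\ Phys.\ B \textbf{253} (1985) 517.
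\bibitem{Grassi} P.~A.~Grassi, Nucl.\ Phys.\ B \textbf{462} (1996) 524.
\bibitem{Anselmi} D.~Anselmi, \emph{Background field method, Batalin--Vilkovisky formalism and parametric completeness of renormalization}, arXiv:1311.2704.
\bibitem{BQ} D.~Binosi and A.~Quadri, \emph{The background field method as a canonical transformation}, arXiv:1203.6637.
\bibitem{Barvinsky} A.~O.~Barvinsky, D.~Blas, M.~Herrero-Valea, S.~M.~Sibiryakov and C.~F.~Steinwachs, \emph{Renormalization of gauge theories in the background-field approach}, arXiv:1705.03480.
\bibitem{AGS} L.~F.~Abbott, M.~T.~Grisaru and R.~K.~Schaefer, Nucl.\ Phys.\ B \textbf{229} (1983) 372.
\bibitem{KY} Y.~Kazama and Y.-P.~Yao, Phys.\ Rev.\ D \textbf{25} (1982) 1605.
\bibitem{GZ} L.~Girardello and A.~Zaffaroni, \emph{Exact renormalization group equation and decoupling in quantum field theory}, arXiv:hep-th/9401104.
\bibitem{DS} W.~Dekens and P.~Stoffer, \emph{Low-energy effective field theory below the electroweak scale: matching at one loop}, arXiv:1908.05295.
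\bibitem{DGK} S.~Dittmaier and C.~Grosse-Knetter, Phys.\ Rev.\ D \textbf{52} (1995) 7276.
\bibitem{DSS} S.~Dittmaier, S.~Schuhmacher and M.~Stahlhofen, arXiv:2102.12020 and arXiv:2604.01125.
\bibitem{DJ} L.~Dolan and R.~Jackiw, Phys.\ Rev.\ D \textbf{9} (1974) 2904.
\bibitem{CCWZ} S.~Coleman, J.~Wess and B.~Zumino, Phys.\ Rev.\ \textbf{177} (1969) 2239; C.~G.~Callan, S.~Coleman, J.~Wess and B.~Zumino, Phys.\ Rev.\ \textbf{177} (1969) 2247.
\bibitem{OV} P.~Olgoso Ruiz and L.~Vecchi, \emph{Spurious gauge-invariance and $\gamma_5$ in dimensional regularization}, arXiv:2406.17013.
\end{thebibliography}

\end{document}
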